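\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\bS}{{\bar S}}
\newcommand{\TL}{{\tilde\Lambda}}
\newcommand{\sfs}{\mathsf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\CHom}{\mathop{\mathcal H\mathit{om}}\nolimits}
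\newcommand{\CEnd}{\mathop{\mathcal E\mathit{nd}}\nolimits}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Aus}{Aus}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[On arbitrary nodal Enriques surfaces and quartic double solids]
{On arbitrary nodal Enriques surfaces and quartic double solids in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

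\begin{document}

\begin{abstract}
We show that the derived category of every nodal Enriques surface, over an algebraically closed field of any characteristic, is the orthogonal to twelve exceptional line bundles on a projective resolution of a quartic double solid. If the surface is classical, the double solid also has small resolutions, and the nontrivial parts of the derived categories of the surface and of a small resolution are equivalent. This removes the assumptions on genericity and on the characteristic from a theorem and a conjecture of Ingalls and Kuznetsov. In characteristic different from~$2$ no other Enriques surfaces arise in this way. In characteristic~$2$ the non-classical surfaces give purely inseparable double solids, and a general such solid occurs.
\end{abstract}

\maketitle

\section{Introduction}

An Enriques surface over an algebraically closed field $\kk$ is a smooth projective surface $S$ with numerically trivial canonical class and $b_2=10$. It is {\sf classical} if $K_S\ne0$, which is automatic unless $\ch\kk=2$. It is {\sf nodal} if it contains a smooth rational curve.

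Zube~\cite{Zu} observed that the half-fibers $F_i$ of ten suitable elliptic pencils give mutually orthogonal exceptional line bundles $\CO_S(-F_i)$. Let $\CA_S\subset\D^b(S)$ be their left orthogonal. Ingalls and Kuznetsov related this category to {\sf quartic double solids}, that is, to hypersurfaces $y^2+f_2y=f_4$ in $\PP(1,1,1,1,2)$. We write $h$ for the pullback of the hyperplane class of $\PP^3$.

\begin{theorem}[\cite{IK}]\label{ik}
Let $\kk=\mathbb C$. Let $S$ be the Reye congruence of a general web of quadrics in~$\PP^3$, and let $X^+$ be a small resolution of the Artin--Mumford double solid $X$ of this web. For a compatible choice of half-fibers,
$\D^b(X^+)=\langle\CA_S,\CO(-h),\CO\rangle$.
\end{theorem}

They also conjectured that the whole of $\D^b(S)$ is the orthogonal to twelve line bundles on the blowup of the ten nodes of $X$. Hosono and Takagi~\cite{HT} proved this over $\mathbb C$ when the congruence is smooth and the branch quartic has ten nodes and contains no line. Li, Nuer, Stellari and Zhao~\cite{LNSZ}, who work in characteristic different from $2$, deduced it for general webs from Theorem~\ref{ik}. Rennemo's homological projective duality~\cite{Re} applies to special complex webs as well, but it has an abstract category in place of the threefold. For embeddings into Fano varieties of higher dimension see~\cite{K18,Tu}.

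The genericity assumption is a real restriction. Already over $\mathbb C$ some nodal Enriques surfaces are not isomorphic to any smooth Reye congruence~\cite[Remark~1.2]{MMV}. Our purpose is to treat all nodal surfaces in all characteristics. Ordinary nodes have to be replaced by {\sf singularities of type $A$}, the isolated double points whose projectivized tangent cone is a normal quadric. These are resolved by blowing up singular points repeatedly.

\begin{theorem}\label{main}
Let $S$ be any nodal Enriques surface over an algebraically closed field of any characteristic. There is a quartic double solid $X$ with singularities of type $A$ such that the following holds.

$(i)$ Ten successive blowups of singular points give a smooth projective threefold $X'$, and
$$
\D^b(X')=\langle\D^b(S),\CO(-h),\CO(-e_1),\dots,\CO(-e_{10}),\CO\rangle,
$$
where $e_i$ are the total transforms of the exceptional divisors.

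$(ii)$ If $S$ is classical, then $X$ has small resolutions. For each of them
$$
\D^b(X^+)=\langle\CA_S,\CO(-h),\CO\rangle,
$$
where $\CA_S$ is the orthogonal~\eqref{cas} to ten line bundles on $S$.
\end{theorem}

Part $(ii)$ has no analogue when $K_S=0$, since then $\D^b(S)$ has no exceptional objects. Outside characteristic $2$ the class of surfaces in the theorem is the largest possible.

\begin{theorem}\label{converse}
Let $\ch\kk\ne2$ and let $S$ be an Enriques surface. If a decomposition as in Theorem~{\rm\ref{main}}$(i)$ or $(ii)$ exists for some quartic double solid with singularities of type $A$, then $S$ is nodal.
\end{theorem}

We do not prove this converse in characteristic $2$. There another phenomenon appears. The double solid of a non-classical surface is purely inseparable over $\PP^3$, and among such solids it is not special.

\begin{theorem}\label{insep}
Let $\ch\kk=2$ and let $X=\{y^2=f_4\}$ have only singularities of type~$A$, as is the case for general $f_4$. Then the conclusion of Theorem~{\rm\ref{main}}$(i)$ holds for $X$ and some non-classical Enriques surface $S$.
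\end{theorem}

We take from~\cite{IK} the idea of studying the relative scheme of lines $M$, and also the mutations of Section~\ref{ss-mut}. In our setting $M$ may be singular and its conic fibration may have no reduced fiber, so we replace the flip used there by a tilting bundle. This compares a singular model of $S$ with a noncommutative partial resolution of $X$. We then show that both $\D^b(S)$ and the relevant part of $\D^b(X')$ come from Auslander algebras of Cohen--Macaulay modules, and that passing to the Auslander algebra is an operation intrinsic to dg categories.

Section~\ref{s-pre} describes this operation, and Section~\ref{s-qds} treats resolutions of double solids. In Section~\ref{s-webs} we attach a web and a double solid to each nodal Enriques surface and give the main theorem its precise form. It is proved in Section~\ref{s-lines}. Theorems~\ref{converse} and~\ref{insep} are proved in Section~\ref{s-conv}.

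\section{Preliminaries}\label{s-pre}

Triangulated categories carry their natural dg enhancements, quotients are dg quotients~\cite{Dr}, and all equivalences we construct are induced by dg functors. For a coherent algebra $\Lambda$ on a variety $Z$, we write $\Perf(Z,\Lambda)\subset\D^b(Z,\Lambda)$ for the perfect and the bounded coherent complexes of right modules. MCM means maximal Cohen--Macaulay.

\subsection{Mutations and generators}

We use the mutation functors $\LL$ and $\RR$ as in~\cite[Section~2]{IK}. On a Gorenstein projective variety, Serre duality holds between a perfect complex and a bounded coherent one. So one can still mutate through exceptional vector bundles, and move them from one end of a decomposition to the other by twisting with $\omega^{\pm1}$. The mutation of an object through such bundles is perfect if and only if the object is.

\begin{lemma}[{\cite[Lemma~3.2.2 and its proof]{VdB}}]\label{gen}
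Let $M$ be projective over a noetherian affine scheme, with fibers of dimension at most $r$. Any $r+1$ consecutive powers of an ample globally generated line bundle generate $\Perf(M)$ as a thick subcategory.
\end{lemma}

\subsection{Singularities of type $A$}\label{ss-A}

After splitting off a hyperbolic plane, the completed local ring of a threefold singularity of type $A$ becomes
$$
R=\kk[[u,v,y,t]]/(uv-\gamma(y,t)),
$$
where $\gamma$ defines a reduced curve of multiplicity $2$. We may assume that this curve is a double cover of $\Spec\kk[[t]]$. Write its normalization as $s^2+as+c=0$ with $a,c\in\kk[[t]]$. Then we may take $y=t^ms$ for some $m\ge1$, so that $\gamma=y^2+at^my+ct^{2m}$. For $1\le j\le m$ the expression
$$
uv-\gamma=u\cdot v-y\cdot(y+at^m)-t^j\cdot ct^{2m-j}
$$
is the Pfaffian of an alternating $4\times4$ matrix $\phi_j$, whose entries are these six factors up to sign. They generate the ideal $I_j=(u,v,y,t^j)$. Put $N_j=\Coker\phi_j$.

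Every torsion-free module on the curve is a sum of direct summands of the ideals $(y,t^j)$, $0\le j\le m$, see~\cite{Ba}. Kn\"orrer periodicity, which holds in all characteristics~\cite{So}, gives the following well-known list.

\begin{lemma}\label{mcm}
The nonfree indecomposable MCM $R$-modules are the rank $2$ modules $N_1,\dots,N_m$, except that for reducible $\gamma=\gamma^+\gamma^-$ the module $N_m$ splits into the two ideals $L^\pm=(u,\gamma^\pm)$. Both the syzygy functor $\Omega$ and the duality fix each $N_j$ and exchange $L^+$ and $L^-$.
\end{lemma}

\subsection{Auslander algebras}

Let $Z$ be a projective surface with rational double points, or a projective threefold with singularities of type $A$. Each ring $\hat\CO_{Z,z}$ has finitely many indecomposable MCM modules. Every nonfree one is the last term of an almost split sequence
\begin{equation}\label{ar}
0\to N^\dagger\to N'\to N\to0,\qquad N^\dagger=\Omega^{2-\dim Z}N,
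\end{equation}
see~\cite{LW}. Call an MCM sheaf $G$ on $Z$ {\sf complete} if, for every $z$, each indecomposable MCM module is a summand of $\hat G_z$. Such sheaves exist. Indeed, for a sufficiently deep system of parameters $\mathbf x$, the module $N$ is a summand of the finite length module $N/\mathbf xN$ in the singularity category. So one can add to $\CO_Z$ the third syzygy sheaves of all these finite length modules.

Let $G$ be complete and put $\TL=\CEnd(G)$. The stalks of $\TL$ have finite global dimension: by the depth lemma, a high syzygy of any module over a completed stalk has the form $\Hom(\hat G_z,N)$ with $N$ MCM, hence is projective. The simple $\TL$-modules $\sfs_N$ at $z$ correspond to the indecomposable modules $N$. An object is left orthogonal to $\sfs_N$ exactly when $\Hom(\hat G_z,N)$ does not occur in its minimal projective resolution at $z$.

For surfaces we have the McKay correspondence, valid in all characteristics.

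\begin{theorem}[{\cite{AV}, \cite[Section~3]{VdB}}]\label{mckay}
If $\nu\colon S\to Z$ is the minimal resolution of a surface with rational double points, then $\D^b(S)\cong\D^b(Z,\TL)$. The subcategory $\nu^*\Perf(Z)$ is the left orthogonal to the sheaves $\CO_C(-1)$, where $C$ runs over the exceptional curves.
\end{theorem}

For a pretriangulated dg category $\CS$, let $\tau_{\le0}\CS$ be the dg category with the same objects and with truncated complexes of morphisms. Let $\CS^\flat$ be its pretriangulated hull. There is a natural functor $\CS^\flat\to\CS$.

\begin{definition}
For a thick subcategory $\CP$ of a pretriangulated dg category $\D$, we denote by
$\Aus(\D,\CP)$ the homotopy fiber product $\D\times_{\D/\CP}(\D/\CP)^\flat$.
\end{definition}

Kalck and Yang~\cite{KY} showed that the relative singularity category of an Auslander algebra is determined by the ordinary singularity category. Descriptions by truncation appear in the work of Booth~\cite{Bo} and Hanihara~\cite{Ha}. We need the following global version.

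\begin{proposition}\label{aus}
Let $G_0$ be a summand of a complete sheaf $G$, with idempotent $\eps\in\TL$. Assume that $\CO_Z$ is a summand of $G_0$, and that at each point the set of nonfree indecomposable summands of $G_0$ is stable under $N\mapsto N^\dagger$. Put
$$
\Lambda=\CEnd(G_0),\quad\CT=\D^b(Z,\TL),\quad\D=\D^b(Z,\Lambda),\quad\CP=\Perf(Z,\Lambda),
$$
and let $\CK$ be the kernel of the functor $\varphi\colon\CT\to\D$, $A\mapsto A\eps$.

$(i)$ The functor $\varphi$ identifies ${}^\perp\CK$ with $\CP$. It is bijective on morphisms from and to objects of~${}^\perp\CK$.

$(ii)$ There is an equivalence $\CT\cong\Aus(\D,\CP)$ compatible with the functors to $\D$.
\end{proposition}

\begin{proof}
The category $\CK$ is generated by the $\sfs_N$ with $N$ not occurring in $G_0$. We have $\D=\CT/\CK$, because $\Lambda$-modules form a Serre quotient of $\TL$-modules~\cite{Mi}. Minimal projective resolutions show that $-\otimes^L_\Lambda\eps\TL$ identifies $\CP$ with ${}^\perp\CK$. From now on we regard $\CP$ as a subcategory of~$\CT$.

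Write $A^\vee=R\CHom_\TL(A,\TL)$. Applying $\Hom(\hat G_z,-)$ and $\Hom(-,\hat G_z)$ to~\eqref{ar} we get
\begin{equation}\label{dual}
\sfs_N^\vee\cong\sfs'_{N^\dagger}[-2],
\end{equation}
where $\sfs'_{N^\dagger}$ is the simple left module of $N^\dagger$. If $\eps$ kills $\sfs_N$, then by assumption it kills $\sfs'_{N^\dagger}$. Thus $\CP\subset\CK^\perp$, and $(i)$ follows. We prove $(ii)$ in three steps.

Step 1. We show that $\CT\to\D\times_{\D/\CP}\CT/\CP$ is an equivalence. The fiber of the map $\RHom_\CT(A,B)\to\RHom_{\CT/\CP}(A,B)$ is $\RHom(-,B)\otimes^L_\CP\RHom(A,-)$, see~\cite{Dr}. By $(i)$ it does not change when $\varphi$ is applied, so the functor is fully faithful. Next, an isomorphism $D\cong\varphi(A)$ in $\D/\CP$ is a roof of two morphisms with cones in $\CP$. So $D$ is obtained from $\varphi(A)$ by taking the fiber of a morphism to $\CP$ and then the cone of a morphism from $\CP$. By $(i)$ both operations lift to $\CT$. This gives essential surjectivity.

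Step 2. Let $A$ and $B$ be locally projective $\TL$-modules. We show that
\begin{equation}\label{trunc}
\RHom_{\CT/\CP}(A,B)\cong\tau_{\le0}\RHom_{\D/\CP}(A\eps,B\eps).
\end{equation}
By the localization theorem~\cite{Ne}, the left side equals $\RHom(A,B')$, where $B'$ is the cone of $B\eps\otimes^L_\Lambda\eps\TL\to B$. The complex $B'$ lies in degrees $\le0$ and has finite support. So the left side lies in degrees $\le0$.

By Step~1, the cone of its map to $\RHom_{\D/\CP}(A\eps,B\eps)$ equals $\RHom(A,B'')$, where $B''$ is the cone of $B\to R\CHom_\Lambda(\TL\eps,B\eps)$. This complex is bounded below, and its cohomology modules belong to $\CK$. For $\sfs_N\in\CK$ the complex $\RHom(\sfs_N,B'')=\RHom(\sfs_N,B)[1]$ is concentrated in degree $1$ by~\eqref{dual}. Looking at the socle of the lowest cohomology module, we see that $B''$ lies in degrees $\ge1$. This proves~\eqref{trunc}.

Step 3. We show that every $A\in\CT$ is isomorphic in $\D/\CP$ to a locally projective module. Let $n$ be the top degree of $A$. Choose a sum $P$ of negative twists of $\eps\TL$ and a morphism $P[-n]\to A$ that is surjective onto $\mathcal H^n(A)\eps$. The $n$-th cohomology of its cone belongs to $\CK$ and can be truncated away. This lowers $n$, so we may assume that $A$ lies in degrees $\le0$.

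Now apply the same procedure to $A^\vee$ as long as its top degree $n$ is positive. By~\eqref{dual} and biduality, this modifies $A$ by extensions with objects $B[n-1]$, where $B$ is a module from $\CP$ or from $\CK$. So $A$ stays in degrees $\le0$. In the end both $A$ and $A^\vee$ lie in degrees $\le0$, which means that $A$ is a locally projective module.

Locally projective modules generate $\CT/\CP$ as a triangulated category. By Steps~2 and~3 they span a dg subcategory quasi-equivalent to $\tau_{\le0}(\D/\CP)$. Hence $\CT/\CP\cong(\D/\CP)^\flat$ over $\D/\CP$, and Step~1 gives $(ii)$.
\end{proof}

\section{Derived categories of singular double solids}\label{s-qds}

In this section $X$ is a quartic double solid with singularities of type $A$, and $G$ is a complete sheaf on $X$.

\subsection{The big resolution}

In the notation of Section~\ref{ss-A}, blowing up the singular point lowers $m$ by one, and gives a smooth threefold if $m=1$. Let $\sigma\colon X'\to X$ be the resulting resolution. Let $e_1,\dots,e_n$ be the total transforms of the exceptional divisors, in order of appearance.

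For the blowup of a smooth point of a fourfold, $\CO(ae)$ has derived pushforward $\CO$ for $0\le a\le3$. Hence at each step of $\sigma$ both $\CO$ and $\CO(e_i)$ push forward to $\CO$. It follows that $\CO(-h),\CO(-e_1),\dots,\CO(-e_n),\CO$ is an exceptional collection on $X'$. As in~\cite{IK}, we denote its right orthogonal by $\CA_{X'}$. Thus
$$
\CT_X:=\langle\CO_{e_1},\dots,\CO_{e_n}\rangle^\perp=\langle\CA_{X'},\CO(-h),\CO\rangle.
$$
For $m=1$, categorical resolutions of this kind are studied in~\cite{KS,CGL,Fi}.

\begin{proposition}\label{big}
The sheaf $\CG=\sigma^*G/\text{torsion}$ is locally free, and $R\sigma_*\CHom(\CG,-)$ gives an equivalence $\CT_X\cong\D^b(X,\TL)$.
\end{proposition}

\begin{proof}
We check that $\CG$ is a vector bundle in $\CT_X$, that $R\sigma_*\CEnd(\CG)=\TL$, and that the functor kills no nonzero object of $\CT_X$. Since $\TL$ has finite global dimension, this suffices. All three assertions can be checked over the ring $R$ of Section~\ref{ss-A}.

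Let $e_1,\dots,e_m$ now be the divisors over this point, and put $d_j=e_1+\dots+e_j$, $d_0=0$. Let $Y_j$ be the $j$-th blowup of $\Spec\kk[[u,v,y,t]]$, and let $X_j\subset Y_j$ be the strict transform of $X$. Then $I_j\CO_{Y_j}=\CO(-d_j)$. Define $\CN_j$ by
\begin{equation}\label{nj}
0\to\CO_{Y_j}(d_j)^{\oplus4}\xrightarrow{\ \phi_j\ }\CO_{Y_j}^{\oplus4}\to\CN_j\to0.
\end{equation}
The matrix here is alternating and nowhere zero, and its Pfaffian is the equation of $X_j$. So $\CN_j$ is a globally generated bundle of rank $2$ on $X_j$ with determinant $\CO(-d_j)$. Its pullback to $X'$, denoted by the same letter, is $\sigma^*N_j/\text{torsion}$. By Lemma~\ref{mcm}, $\CG$ is locally free. Pushing forward to $X_j$ and using~\eqref{nj} we obtain
\begin{equation}\label{rg}
R\Gamma(X',\CO(d_i))=R,\qquad R\Gamma(X',\CN_j(d_i))=N_j\qquad(0\le i\le m).
\end{equation}
Since $\CO_{e_i}\cong\CO(-d_{i-1})/\CO(-d_i)$, this shows that $\CG\in\CT_X$. It also gives $\sigma_*\CG=G$, hence $\sigma_*\CEnd(\CG)=\TL$.

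The zero scheme $\ell_i$ of a general section of $\CN_i$ meets the closed fiber in a finite set. So it is finite over $R$, of dimension at most $1$, and the Koszul complex gives an exact sequence
\begin{equation}\label{kosz}
0\to\CO(d_i)\to\CN_i^\vee\to I_{\ell_i}\to0,\qquad\CN_i^\vee=\CN_i(d_i).
\end{equation}
By~\eqref{rg} we have $H^1(I_{\ell_i})=0$, so $R\to H^0(\CO_{\ell_i})$ is surjective. As $\CN_j$ is globally generated, the map $H^0(\CN_j)\to H^0(\CN_j|_{\ell_i})$ is surjective too. Thus $H^{>0}(I_{\ell_i}\otimes\CN_j)=0$. Tensoring~\eqref{kosz} by $\CN_j$ we conclude that $\Ext^{>0}(\CN_i,\CN_j)=0$. Together with~\eqref{rg} this gives $R\sigma_*\CEnd(\CG)=\TL$.

Finally, let $A\in\CT_X$ be killed by the functor. It is supported on the closed fiber and is right orthogonal to $\CO$, $\CN_j$ and $\CO(-d_j)$ for all $j$. By~\eqref{kosz} it is right orthogonal to $\CO_{\ell_j}(-d_j)$, so its support misses $\ell_j$. On the exceptional quadric of $X_j\to X_{j-1}$ the bundle $\CN_j$ has Euler characteristic $4$ by~\eqref{nj}, whereas an extension of $\CO(1)$ by $\CO$ has Euler characteristic $5$. So $\ell_j$ meets the strict transform of this quadric. Therefore the support of $A$ has dimension at most $1$.

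It follows that each cohomology sheaf $B$ of $A$ satisfies $H^\bullet(B(d_j))=0$ for $0\le j\le m$. The divisors $-d_j$ are nef, and every curve in the closed fiber has positive degree on one of them. By Riemann--Roch, $B$ has finite support, and then $B=0$.
\end{proof}

\subsection{Small resolutions}

Assume that $\gamma$ is reducible at each singular point. The blowups of $L^+$ and $L^-$ are the two local small resolutions. A choice of one of them at each point gives a smooth proper algebraic space $X^+$. We label the modules so that $L^+$ is blown up, and put $\CA_{X^+}=\langle\CO(-h),\CO\rangle^\perp\subset\D^b(X^+)$.

\begin{lemma}\label{small}
There is a morphism $X'\to X^+$ over $X$. Pullback identifies $\D^b(X^+)$ with the left orthogonal in $\CT_X$ to the modules $\sfs_N$, for all nonfree $N\ne L^+$.
\end{lemma}

\begin{proof}
The morphism exists because $\sigma^*L^+/\text{torsion}$ is a summand of $\CN_m$, hence invertible. Full faithfulness and the description of the image can be checked over $R$. There $\CO\oplus\CO(1)$ is a tilting generator on $X^+$ with endomorphism algebra $\End(R\oplus L^+)$, see~\cite{VdB}. Its pullback corresponds to the projective module $\Hom(\hat G,R\oplus L^+)$, and the claim follows.
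\end{proof}

\section{Webs of forms and their double solids}\label{s-webs}

\subsection{Forms}

Quadratic forms do not suffice for non-classical surfaces. Fix $\alpha,\beta\in\kk$ with $\alpha\beta=2$. We always take either $(\alpha,\beta)=(1,2)$, or $\alpha=0$ in characteristic $2$. These parameters are suggested by the Oort--Tate parameters in the moduli theory of Enriques surfaces~\cite{Li}.

A {\sf form} on a vector space is a pair $(q,b)$ of a quadratic form and a symmetric bilinear form such that
$$
q(x+x')-q(x)-q(x')=\alpha\,b(x,x'),\qquad b(x,x)=\beta\,q(x).
$$
In a basis $v_i$, the values $q_i=q(v_i)$ and $b_{ij}=b(v_i,v_j)$, $i<j$, are free parameters. For $\alpha=1$ a form is just a quadratic form. The {\sf radical} of a form is the subspace $\{x\in\Ker b\mid q(x)=0\}$, and its dimension is the {\sf corank}. If $b$ has rank at most $1$, then $(q,b)=(l^2,\beta\,l\otimes l)$ for a linear form $l$. For linear forms $l,l'$ put $l\cdot l'=(\alpha\,ll',\ l\otimes l'+l'\otimes l)$.

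Let $\dim V=4$ and $\Gr=\Gr(2,V)$. Let $\CU$ and $\CQ$ be the tautological subbundle and quotient bundle, and $g$ the Pl\"ucker class. Let $\CF$ be the rank $3$ bundle of forms on $\CU$. We have $\det\CF=\CO(3g)$. Moreover, $\CF=S^2\CU^\vee$ if $\alpha\ne0$, and $\CF^\vee=S^2\CU$ if $\beta\ne0$. In characteristic $2$, writing ${}^{(1)}$ for the Frobenius pullback, we have exact sequences
\begin{equation}\label{fseq}
\begin{aligned}
&0\to\CU^{\vee(1)}\to\CF\xrightarrow{\ b\ }\CO(g)\to0&&\text{if }\beta=0,\\
&0\to\CO(g)\to\CF\xrightarrow{\ q\ }\CU^{\vee(1)}\to0&&\text{if }\alpha=0.
\end{aligned}
\end{equation}
Recall that $\CO(-ig)$ is acyclic for $1\le i\le3$, and $\CQ^\vee(-ig)$ is acyclic for $0\le i\le3$.

\begin{lemma}\label{bott}
The bundles $\CF(-2g)$ and $\CF^\vee$, their tensor products with $\CQ^\vee$, and $S^2\CU^\vee(-g)$ are acyclic. Moreover, $H^\bullet(\CF(-3g))=\kk[-2]$. In characteristic $2$, $H^\bullet(\CU^{\vee(1)}(-g))=\kk[-1]$.
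\end{lemma}

\begin{proof}
The bundle $S^2\CU^\vee(-ig)$ is the pushforward of $\CO_{\PP(V)}(2)\otimes\CO(-ig)$ from the variety of flags $U_1\subset U$, which is a $\PP^2$-bundle over $\PP(V)$. For $i=1,2$ this line bundle is acyclic on the fibers, and for $i=3$ it is the relative canonical bundle. For $i=2$ its product with $\CQ^\vee$ restricts to the acyclic bundle $\Omega_{\PP^2}(-1)$. This proves all the claims for $S^2\CU^\vee$, and hence the lemma if $\ch\kk\ne2$. In characteristic $2$, each of $S^2\CU^\vee$, $\CF$ and $\CF^\vee(2g)$ has a filtration with factors $\CU^{\vee(1)}$ and $\CO(g)$, and the remaining claims follow.
\end{proof}

A {\sf web} is a $4$-dimensional space $W$ of forms $w=(q_w,b_w)$ on $V$. A {\sf base point} is a common zero of all the $q_w$. The {\sf congruence} $Z_W\subset\Gr$ is the degeneracy scheme of $W\otimes\CO\to\CF$. It is cut out by four cubic minors. If it has codimension $2$, then it is Cohen--Macaulay of degree $(c_1(\CF)^2-c_2(\CF))g^2=10$.

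\begin{definition}
A web is {\sf good} if it has no base points and $Z_W$ is a surface with rational double points whose minimal resolution is an Enriques surface.
\end{definition}

The congruence is the image of $\tilde Z_W=\{(U,\psi)\mid\psi(w|_U)=0\text{ for all }w\in W\}\subset\PP_\Gr(\CF^\vee)$, and the fibers are linear spaces. Call $\psi$ {\sf nondegenerate} if the bilinear form $\psi(l\cdot l')$ on $U^\vee$ is nondegenerate.

\begin{lemma}\label{transv}
Let $(U,\psi)\in\tilde Z_W$ with $\psi$ nondegenerate. The equation given by $w\in W$ has zero differential at $(U,\psi)$ if and only if $U$ lies in the radical of $w$. In that case its quadratic part is a form on $U^\vee\otimes V/U$ with polar form $\psi\otimes b_w$.
\end{lemma}

\begin{proof}
The derivatives along the fiber of $\PP_\Gr(\CF^\vee)$ vanish if and only if $w|_U=0$. The derivative in the direction $l\otimes v\in U^\vee\otimes V/U$ is then $\psi(l\cdot b_w(v,-))$. If all these vanish, the mixed second derivative in the directions $l\otimes v$ and $l'\otimes v'$ is $\psi(l\cdot l')\,b_w(v,v')$.
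\end{proof}

\subsection{The double solid of a web}

We first work with the universal form over the ring $\ZZ[\alpha,\beta]/(\alpha\beta-2)$, where $\beta$ is not a zero divisor. Put $f_2=b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}$. Expanding the determinant gives $\det b=f_2^2+\beta^2f_4$, where
\begin{equation}\label{f4}
f_4\equiv\beta^2q_1q_2q_3q_4+\sum_{i<j}q_iq_jb_{kl}^2\pmod\alpha,\qquad\{i,j,k,l\}=\{1,2,3,4\}.
\end{equation}
The substitution $z=f_2+\beta y$ turns the equation $z^2=\det b$ into
\begin{equation}\label{X}
y^2+\alpha f_2y=f_4.
\end{equation}
Modulo $\beta$ the form $b$ is alternating with Pfaffian $f_2$. So the double cover~\eqref{X} does not depend on the basis, $z$ being rescaled by the determinant of the change of basis. If the form vanishes on $U=\langle v_1,v_2\rangle$, then $f_4=0$, and the solution $y=0$ corresponds to $z=-\det(b\colon U\to(V/U)^\vee)$. This solution depends only on $U$. So the universal family of isotropic planes, which is a vector bundle over $\Gr$, maps to the double cover.

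Specializing to a web, we get a quartic double solid $X\to\PP(W)$. For $\ch\kk\ne2$ it is the usual double symmetroid. For $\alpha=0$ it is purely inseparable.

\begin{lemma}\label{local}
Let $W$ have no base points, and let $w\in\PP(W)$ have corank at most $2$. Then $X$ is singular over $w$ if and only if the corank is $2$. In that case the projectivized tangent cone is a normal quadric. If moreover $\alpha=1$, the completed local ring has a nonfree MCM module of rank~$1$.
\end{lemma}

\begin{proof}
The rank of $b_w$ is at least $2$. So near $w$ there is an orthogonal decomposition $V\otimes\CO=\langle v_1,v_2\rangle\oplus\langle v_3,v_4\rangle$ for which $\delta=b_{34}^2-\beta^2q_3q_4$ is invertible. Put $c=b_{12}$. The corank is $2$ if and only if $q_1,q_2,c$ vanish at $w$. Equation~\eqref{X} reads
$$
y^2+\alpha b_{34}\,cy+q_3q_4c^2+\delta q_1q_2=0.
$$

Let $\alpha=0$. Since there are no base points, $W$ maps isomorphically to the space of squares of linear forms. So $q_1,\dots,q_4$ are \'etale coordinates on $W\setminus0$. The differential of the equation is
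$$
\delta\,(q_2\,dq_1+q_1\,dq_2)+(c^2+\beta^2q_1q_2)(q_4\,dq_3+q_3\,dq_4).
$$
It vanishes exactly when $q_1=q_2=c=0$. The tangent cone is then $y'^2+\delta q_1q_2=0$, where $y'$ is $y$ plus a linear form.

Let $\alpha=1$. \'Etale locally we may assume $q_3=q_4=0$ and $b_{34}=1$. The equation becomes $y(y+c)+q_1q_2=0$. If a local section $v$ of $V\otimes\CO$ takes at $w$ a nonzero value in the radical, then $q(v)$ has nonzero differential at $w$, because this value is not a base point.

Suppose that $(q_1,q_2,c)\ne0$ at $w$ and that the cover is not \'etale there. We can arrange that $q_1=c=0$ and $q_2\ne0$ at $w$. The differential of the equation is then $q_2\,dq_1\ne0$.

Suppose that $q_1=q_2=c=0$ at $w$. The tangent cone is the preimage of the smooth quadric $y(y+c)+q_1q_2=0$ under a linear map whose image contains the $y$-axis. This image lies in none of the hyperplanes $x_1^2q_1+x_1x_2c+x_2^2q_2=0$, and these are exactly the tangent hyperplanes containing the $y$-axis. So the image is the whole space or a non-tangent hyperplane, and the cone is normal. Finally, the equation is the determinant of a $2\times2$ matrix, whose cokernel is the required module.
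\end{proof}

\subsection{The web of a nodal Enriques surface}

The following facts hold for all Enriques surfaces in all characteristics, see~\cite{CDL} and~\cite[Section~2]{MMV}.

(a) The lattice $\Num(S)$ is even unimodular of signature $(1,9)$, and its isometries act transitively on vectors of square $-2$. The only numerically trivial divisor classes are $0$ and $K_S$. We have $\chi(\CO_S)=1$.

(b) The group generated by the reflections in smooth rational curves moves every vector of the positive cone to a nef one. The images of the classes of these curves under this group, called {\sf nodal roots}, are effective up to sign.

(c) There are isotropic vectors $E_1,\dots,E_{10}\in\Num(S)$ with $E_iE_j=1$ for $i\ne j$. Their sum is $3H$, where $H^2=10$ and $H^\perp$ is the root lattice $A_9$. The minimal norms in the cosets of $A_9$ in its dual lattice give the bounds
\begin{equation}\label{table}
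\begin{array}{c|ccccccc}
D\cdot H&1&2&3&4&5&6&7\\\hline
D^2\le{}&-2&-2&0&0&0&2&4
\end{array}
\end{equation}
Equality holds in degree $3$ only for $D=E_i$, and in degree $7$ only for $D=H-E_i$.

(d) Suppose that $H$ is nef. Then $h^0(H)=6$, and $|H|$ gives a birational morphism $\nu\colon S\to\bS\subset\PP^5$ onto a normal surface with rational double points. A divisor $D$ with $h^0(D)\ge2$ has $D\cdot H\ge6$. The classes $E_i$ form $r\le10$ chains
$$
F,\quad F+C_1,\quad\dots,\quad F+C_1+\dots+C_k,
$$
where $F$ is a half-fiber of a genus one pencil, and the $C_j$, taken over all chains, are exactly the curves contracted by $\nu$.

If $S$ is classical, each of these $r$ pencils has two half-fibers, which differ by $K_S$. A choice of one in each pencil turns the $E_i$ into effective divisors, and we put
\begin{equation}\label{cas}
\CA_S={}^\perp\langle\CO_S(-E_1),\dots,\CO_S(-E_{10})\rangle.
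\end{equation}
For $r=10$ this is the category of~\cite{Zu,IK}. For the general case see~\cite{LSZ}.

The bundle in the next statement is the Reye bundle of~\cite{DR,CV}. For classical surfaces the embedding into the Grassmannian is due to Martin, Mezzedimi and Veniani~\cite{MMV}. We give a different argument, which also covers the non-classical ones.

\begin{proposition}\label{reye}
A nodal Enriques surface has a nef divisor $H$ as above and a rank $2$ bundle $\CV$ with $\det\CV=\CO(H)$, $c_2(\CV)=3$, and the following properties.

$(i)$ A saturated line subsheaf $L\subset\CV$ has $L\cdot H\le3$. If equality holds, then $L\equiv E_i$ for some $i$.

$(ii)$ The space $V^\vee=H^0(\CV)$ has dimension $4$ and defines an embedding $\bS\subset\Gr\subset\PP^5$ with $\CV=\nu^*\CU^\vee$.
\end{proposition}

\begin{proof}
Since $(H-2E_1)^2=-2$, by (a) we can choose the vectors in (c), with $H$ in the positive cone, so that $H-2E_1$ is a nodal root. By (b) we may also assume that $H$ is nef. Reflecting in the curves $C_j$, we find that $H-2E$ is a nodal root for the last member $E$ of some chain. It has degree $4$, so it is numerically effective. Choose divisors in these classes so that $H-2E+K_S$ is effective. This divisor has $\chi=0$, hence $h^1\ne0$. By Serre duality there is a nonsplit extension
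$$
0\to\CO(E)\to\CV\to\CO(H-E)\to0.
$$

Let $L\subset\CV$ be saturated of degree $d$. Then $3=c_2(\CV)\ge d-L^2$. By~\eqref{table} this excludes $d=4,5,6$, and gives $L\equiv E_i$ if $d=3$. If $d\ge7$, then $L$ maps nontrivially to $\CO(H-E)$. So $d=7$, $L\equiv H-E_i$, and $E_i-E$ is numerically a sum of curves $C_j$. As $E$ is last in its chain, this sum is empty, and the extension splits. This contradiction proves $(i)$.

Thus $\CV$ is slope stable with respect to $H$, and so is any rank $2$ locally free subsheaf $\CV'$ of the same degree. A nonzero map from $\CV'$ to $\CV'$ or to $\CV'(K_S)$ is then an isomorphism, so $\chi(\CV',\CV')\le2$. Suppose that $\CV$ has a quotient $\CO_C(-a)$ with $a>0$, where $C$ is contracted by $\nu$. Its kernel has $\chi(\CV',\CV')=4+c_1^2-4c_2=4+8-4(3-a)=4a$, which is impossible. So $\CV$ is trivial on the contracted curves and descends to a bundle $\bar\CV$ on $\bS$.

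We have $\chi(\CV)=\chi(\CV^\vee)=4$ and $h^2(\CV)=0$. By $(i)$ and (d), the map $\Lambda^2H^0(\CV)\to H^0(H)$ kills no nonzero decomposable bivector. Since $\dim\Gr(2,5)=6$, this forces $h^0(\CV)=4$. If the map is not injective, its kernel is spanned by one symplectic form. This form gives a complex
$$
0\to\bar\CV^\vee\to V^\vee\otimes\CO_\bS\to\bar\CV\to0.
$$
The minors of the second map span a hyperplane in $H^0(H)$, so they cut out at most one reduced point of $\bS$. Hence the cokernel has length at most $1$. The complex is exact in the other terms, since this holds away from that point and the kernel of the second map is reflexive. But its Euler characteristic is $4-4+4=4$. So $\Lambda^2V^\vee\cong H^0(H)$, which gives $(ii)$.
\end{proof}

For $\ch\kk\ne2$ the next statement is also explained in~\cite{MMV}, following~\cite{CV}.

\begin{proposition}\label{web}
The surface $\bS\subset\Gr$ is the congruence of a good web $W$. One can take $\alpha=1$ if $S$ is classical, and $\alpha=0$ otherwise.
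\end{proposition}

\begin{proof}
It is enough to find a web such that $\bS\subset Z_W$ and $Z_W$ has codimension $2$. Then $Z_W=\bS$ by comparing degrees. There are no base points, since the lines through a base point would form a plane in $Z_W$.

Let $K_S\ne0$ and $\alpha=1$. As $\chi(\CV,\CV)=2$, there is an isomorphism $\theta\colon\CV\to\CV(K_S)$. Its trace lies in $H^0(K_S)=0$. So the formula $\psi(l\cdot l')=l\wedge\theta(l')$ defines an everywhere nondegenerate map $\psi\colon S^2\CV\to\CO(H+K_S)$. Let $W$ be the kernel of $S^2V^\vee\to H^0(H+K_S)$, so that $\dim W\ge4$.

For $0\ne l\in V^\vee$, let $\CO(D_l)\subset\CV$ be the saturation of the section $l$. If $ll'\in W$, then $\theta$ identifies $\CO(D_{l'})$ with $\CO(D_l+K_S)$. Thus $D_l$ and $D_{l'}$ are distinct and numerically equivalent, so they are not supported on contracted curves. It follows that $l$ and $l'$ are independent, and each of them vanishes on a curve of degree at most $3$ in $\bS$. There are finitely many such curves, by the Hodge index theorem and (d). Each curve determines $l$ up to a scalar, because two independent sections of $\CU^\vee$ have only one common zero. So $\PP(W)$ contains finitely many reducible quadrics. As these have codimension $3$ in $\PP(S^2V^\vee)$, we get $\dim W=4$.

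Clearly $\bS\subset Z_W$. By the above, a general $U\in\bS$ lies in the radical of no member of $\PP(W)$. By Lemma~\ref{transv}, $\tilde Z_W$ is a smooth surface at $(U,\psi)$. So its fiber over $U$ is a point, and $Z_W=\bS$ as sets near $U$. If the four cubic minors had a common factor, it would therefore not vanish on~$\bS$. Then $\bS$ would lie on hypersurfaces of degree at most $2$ in $\Gr$ without a common component, and its degree would be at most $8$. So $Z_W$ has codimension $2$.

Let $K_S=0$ and $\alpha=0$. The bundle $\CV^{(1)}(-H)$ is self-dual and has $\chi=0$, so $h^1=2h^0$. If $h^0=0$, take $\beta=1$. Then the second sequence in~\eqref{fseq} splits on $\bS$, and we let $\psi\colon\CF|_\bS\to\CO_\bS(g)$ be a retraction. If $h^0\ne0$, take $\beta=0$. Then $\CF=\CO(g)\oplus\CU^{\vee(1)}$, and we let $\psi$ be a retraction on $\bS$ that is nonzero on the second summand. By Lemma~\ref{bott}, in neither case does $\psi$ extend to $\Gr$.

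Let $W$ be the space of forms on $V$ killed by $\psi$. It is a complement to the subspace $\Lambda^2V^\vee\cong H^0(H)$ of forms with $q=0$. So $W\otimes\CO\to\CU^{\vee(1)}$ is surjective with kernel $\CQ^{\vee(1)}$, and $Z_W\supset\bS$ is the zero scheme of the induced section of $\CQ^{(1)}(g)$. This section is nonzero, because $\psi$ does not extend. From $\CQ^{(1)}=\Ker(S^2\CQ\to\CO(g))$ we get $H^0(\CQ^{(1)}(-g))=0$ and $H^0(\CQ^{(1)})=V^{(1)}$. So if the section vanished on a divisor, $Z_W$ would be supported on the union of a hyperplane section and a plane. Such a union cannot contain $\bS$.
\end{proof}

A description of non-classical Enriques surfaces as zero loci on $\PP^2\times\PP^2$, similar in spirit to the last paragraph, is given in~\cite{RR}.

By Proposition~\ref{web}, Theorem~\ref{main} follows from the next statement.

\begin{theorem}\label{precise}
Let $W$ be a good web, $X$ its double solid, and $S$ the minimal resolution of $\bS=Z_W$.

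$(i)$ The singularities of $X$ are of type $A$, the map $X'\to X$ consists of ten blowups, and $\CA_{X'}\cong\D^b(S)$.

$(ii)$ Let $S$ be classical and let $W$ be the web of Proposition~{\rm\ref{web}}. Then the small resolutions of $X$ correspond bijectively to the $2^r$ choices of half-fibers in~\eqref{cas}, and $\CA_{X^+}\cong\CA_S$ for corresponding choices.
\end{theorem}

\section{The relative scheme of lines}\label{s-lines}

Let $W$ be a good web. Let $M\subset\Gr\times\PP(W)$ be the scheme of pairs $(U,w)$ with $w|_U=0$, which is the zero scheme of a section of $\CF(h)$. Denote its projections by $\pi\colon M\to\Gr$ and $\rho\colon M\to\PP(W)$. By the construction of $X$, the second one factors through a morphism $\mu\colon M\to X$. We will describe one subcategory of $\D^b(M)$ in two ways, using $\mu$ and using $\pi$.

\subsection{Projection to the Grassmannian}

Since there are no base points, the map $W\otimes\CO\to\CF$ has rank at least $2$ everywhere. So $\bS$ is locally given by two equations $a_1=a_2=0$, and $M$ is locally the hypersurface $x_1a_1+x_2a_2=0$ in $\Gr\times\PP^1$. Thus $\pi$ is the blowup of $\bS$, and $M$ is a normal Gorenstein fourfold. It has the Koszul resolution
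\begin{equation}\label{om}
0\to\CO(-3g-3h)\to\CF(-3g-2h)\to\CF^\vee(-h)\to\CO\to\CO_M\to0.
\end{equation}
We have $K_M=-g-h$, so the exceptional divisor has class $e=3g-h$. Denote by $i$ its embedding into $M$, and by $p$ its projection to $\bS$.

Orlov's blowup formula holds for centers that are local complete intersections, both for perfect and for bounded coherent complexes~\cite{BS}. Kapranov's collection on the quadric $\Gr$ is full and exceptional in all characteristics~\cite{ABB}. After one mutation in that collection we get
\begin{equation}\label{sod}
\D^b(M)=\langle\CO(-2g),\CO(-g),\CQ^\vee,\CO,\CQ,\CO(g),i_*p^*\D^b(\bS)\rangle.
\end{equation}

\begin{lemma}\label{van}
The bundles $\CO(-h)$, $\CO(g-h)$, $\CQ(-h)$, $\CO(h-2g)$, $\CQ(h-2g)$, $\CO(g-2h)$ and $\CQ(-2h)$ on $M$ are acyclic.
\end{lemma}

\begin{proof}
By~\eqref{om} we have $R\pi_*\CO(-h)=\CO(-3g)$, which handles the first three. Also $R\pi_*\CO(h)=\Cone(\CF^\vee\to W^\vee\otimes\CO)$. The bundles $\CF^\vee(-2g)$ and $\CF^\vee\otimes\CQ(-2g)$ are Serre dual to acyclic bundles of Lemma~\ref{bott}, which handles the next two. The last two are Serre dual to these on $M$.
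\end{proof}

\subsection{Projection to the double solid}

\begin{lemma}\label{stein}
The fibers of $\rho$ have dimension at most $2$, and only finitely many have dimension~$2$. The singularities of $X$ are of type $A$, and they lie exactly over the forms of corank $2$. We have $R\mu_*\CO_M=\CO_X$ and $R\rho_*\CQ^\vee=0$, and $R\rho_*\CO(g)$ is a vector bundle.
\end{lemma}

\begin{proof}
The class group of $M$ is generated by $g$ and $h$. We have $gh^3=g\,c_3(\CF)=4$, so $\rho$ is surjective. A prime divisor that does not dominate $\PP(W)$ has class $ah$ with $a>0$. Its product with $gh^2$ is positive, so its image is a surface. This proves the first claim.

Suppose that $w=(l^2,\beta\,l\otimes l)$ is a nonzero element of $W$. The corresponding section of $\CF$ vanishes to second order along the plane $\Gr(2,\Ker l)$, and so do three of the four minors. Hence $\bS$ is singular along its intersection with this plane. That intersection is given by one cubic equation, which contradicts the normality of $\bS$. So Lemma~\ref{local} applies to every $w$. A form of corank $2$ vanishes on a $3$-dimensional subspace, so the fiber of $\rho$ over it contains a plane. Thus the singularities of $X$ are isolated, and they are of type $A$.

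By~\eqref{om} and Lemma~\ref{bott}, $R\rho_*\CO_M=\CO\oplus\CO(-2h)$. The Stein factorization of $\rho$ is therefore a double cover. It maps to the normal double cover $X$, so it equals $X$. After tensoring~\eqref{om} by $\CQ^\vee$, two of the four terms are acyclic on $\Gr$ by Lemma~\ref{bott}, and the other two are their Serre duals. So $R\rho_*\CQ^\vee=0$.

Finally, $R\rho_*\CO(g)$ is the cone of $R\Gamma(\CF^\vee(g))\otimes\CO(-h)\to\Lambda^2V^\vee\otimes\CO$. If $\beta\ne0$, the source is zero. If $\beta=0$, then $H^\bullet(\CF^\vee(g))=\kk\oplus\kk[-1]$ by~\eqref{fseq} and Lemma~\ref{bott}. The map on the first summand is $w\mapsto b_w$, which vanishes nowhere. In both cases the cone is a vector bundle.
\end{proof}

We now use the Clifford modules of~\cite{K08,K10}; see~\cite{ABB} for Clifford algebras in arbitrary characteristic. Let $\bigoplus_{k\in\ZZ}\CB_k$ be the graded Clifford algebra of $q\colon V\otimes\CO\to\CO(h)$ on $\PP(W)$, so that $\CB_{k+2}=\CB_k(h)$. The sheaf $\CB_0$ has a filtration with factors $\CO$, $\Lambda^2V(-h)$, $\CO(-2h)$, and $\CB_1$ has one with factors $V\otimes\CO$, $\Lambda^3V(-h)$. The top component of the product is a perfect pairing on $\CB_0$, since it induces the wedge pairing on the factors. So
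\begin{equation}\label{frob}
\CB_0\cong\CHom(\CB_0,\CO(-2h))\quad\text{as right $\CB_0$-modules.}
\end{equation}
On $M$ put $\CS_k=\rho^*\CB_k/(\rho^*\CB_{k-1}\cdot\CU)$. These are rank $2$ bundles with
\begin{equation}\label{sk}
\CS_{k+2}=\CS_k(h),\qquad\CS_1=\CQ,\qquad0\to\CO\to\CS_0\to\CO(g-h)\to0.
\end{equation}
Multiplication by a vector $v$ with $q(v)\ne0$ shows that all the $\CS_k$ are isomorphic locally over $\PP(W)$. In particular $R\rho_*\CS_k^\vee=0$.

\begin{lemma}\label{cliff}
Any four consecutive bundles $\CS_k$ generate all of them. The natural maps $\CB_0\to R\rho_*\CEnd(\CS_0)\to R\rho_*\CS_0$ are isomorphisms.
\end{lemma}

\begin{proof}
The quotient of $\Sym V^\vee$ by the quadrics $q_w$ is a complete intersection with Hilbert function $1,4,6,4,1$. Multiplication by the canonical element of $V\otimes V^\vee$ gives a complex
$$
0\to\CS_k\to\CS_{k+1}^{\oplus4}\to\CS_{k+2}^{\oplus6}\to\CS_{k+3}^{\oplus4}\to\CS_{k+4}\to0.
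$$
At a point $(U,w)$ this multiplication is a matrix factorization of $q_w$. The associated periodic complex over $\Sym V^\vee/(q_w)$ is exact, and it stays exact modulo the regular sequence formed by three more quadrics. So our complex is exact, which proves the first claim. The same holds for the $\CB_k$, compatibly.

By Lemma~\ref{van}, the map $H^\bullet(\CB_k)\to H^\bullet(\CS_k)$ is an isomorphism for $-3\le k\le0$: both sides are zero for $k<0$ and are $\kk$ for $k=0$. By the exact sequences it is an isomorphism for all $k$. Hence $\CB_0\cong R\rho_*\CS_0$. It remains to note that the evaluation $\CEnd(\CS_0)\to\CS_0$ at $1$ has kernel~$\CS_0^\vee$.
\end{proof}

Consider the subcategory
$$
\CC=\{A\in\D^b(M)\mid R\rho_*(\CS_0^\vee\otimes A)=0\}.
$$
It contains all $\CO(kh)$, and it is the right orthogonal to any four consecutive $\CS_k$.

\begin{proposition}\label{tilt}
There are a sheaf $G_0$ on $X$ satisfying the assumptions of Proposition~{\rm\ref{aus}} and an equivalence $\CC\cong\D^b(X,\Lambda)$, where $\Lambda=\CEnd(G_0)$. It takes $\CC\cap\Perf(M)$ onto $\Perf(X,\Lambda)$, and $\CO(kh)$ to $\CHom(G_0,\CO(kh))$.
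\end{proposition}

\begin{proof}
We have $\rho^!\CO(-2h)=\mu^!\CO_X=\CO(h-g)[1]$. By duality, Lemma~\ref{cliff} and~\eqref{frob}, the object $R\rho_*\CHom(\CS_0,\CO(h-g))[1]$ is a free right module of rank $1$ over $\CB_0=R\rho_*\CEnd(\CS_0)$. Its generator defines an extension
\begin{equation}\label{E}
0\to\CO(h-g)\to\CE\to\CS_0\to0
\end{equation}
with $\CE\in\CC$. Put $T=\CO\oplus\CE$ and $G_0=\mu_*T$. For $A\in\CC$, the sequences~\eqref{E} and~\eqref{sk} give
\begin{equation}\label{formulas}
R\mu_*(\CE^\vee\otimes A)\cong R\mu_*A(g-h),\qquad R\mu_*A\cong R\mu_*A(h-g)[1].
\end{equation}

First we study $G_0$. By Lemma~\ref{stein}, $R\mu_*\CE^\vee=\mu_*\CO(g-h)$ is an MCM sheaf. By~\eqref{formulas} and duality, $R\mu_*\CE$ is its dual, so it is an MCM sheaf too. The sequence $0\to\CO_X\to\CB_0\to\mu_*\CO(g-h)\to0$ splits locally, because $X$ is Gorenstein. So $G_0^\vee$ is locally isomorphic to $\CB_0$. As $\CO_X$ is central in $\CB_0=\mu_*\CEnd(\CS_0)$, formula~\eqref{frob} shows that $\CB_0$ is a self-dual $\CO_X$-module. Thus $G_0$ is locally self-dual. By Lemma~\ref{mcm} its set of nonfree indecomposable summands is stable under $N\mapsto N^\dagger$.

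Next we show that $R\mu_*\CEnd(T)=\Lambda$. By Lemma~\ref{stein} and Castelnuovo--Mumford regularity, $\CO(kg)$ has no higher direct images for $k\ge0$. Locally over $X$, the bundle $\CE(g)$ is filtered by $\CO$, $\CO(g)$, $\CO(2g)$. So by~\eqref{formulas} and the previous paragraph, $R\mu_*\CEnd(T)$ is a sheaf. It is reflexive, since $M$ is normal and $\mu$ maps no divisor into a subset of codimension $2$.

Remove from $X$ the finitely many points that are singular or have a $2$-dimensional fiber. Over the remaining open set, the cone $A$ of $\mu^*G_0\to T$ satisfies $R\mu_*A=R\mu_*(\CS_0^\vee\otimes A)=0$. So $R\mu_*A(-g)=0$, and $A=0$ by Lemma~\ref{gen}. The natural map $\mu_*\CEnd(T)\to\Lambda$ of reflexive sheaves is thus an isomorphism outside a finite set, hence everywhere.

It follows that $-\otimes^L_\Lambda T$ is fully faithful on unbounded quasi-coherent derived categories, with right adjoint $R\mu_*\CHom(T,-)$. Its image lies in the quasi-coherent version of $\CC$. By Lemma~\ref{gen}, locally over $X$ the bundles $T$ and $\CS_0$ generate $\Perf(M)$, because they generate $\CO(-g)$, $\CO$, $\CO(g)$. So the image is all of this subcategory.

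The right adjoint preserves bounded coherent complexes. Conversely, let $A$ be the image of a bounded coherent complex. It has coherent cohomology, and by the same generation statement each $R\rho_*A(kg)$ is bounded. Beilinson's resolution on $\PP^5\times\PP(W)\supset M$ shows that $A$ is bounded. Finally, perfect $\Lambda$-modules go to perfect complexes. A perfect complex in $\CC$ is a compact object, so it comes from a perfect $\Lambda$-module.
\end{proof}

\subsection{The mutations}\label{ss-mut}

We use a shortened form of the sequence of mutations of~\cite[Section~5.3]{IK}. Put
$$
\Psi=\RR_{\CO(h-g)}\circ\LL_{\langle\CQ,\CO(g)\rangle}\circ i_*p^*\colon\D^b(\bS)\to\D^b(M).
$$

\begin{proposition}\label{mut}
The functor $\Psi$ is fully faithful, and $\CC=\langle\CO(-h),\CO,\Psi(\D^b(\bS))\rangle$. An object $A$ is perfect if and only if $\Psi(A)$ is.
\end{proposition}

\begin{proof}
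Step 1. In~\eqref{sod}, mutate the last component to the left through $\CQ$ and $\CO(g)$, and call the result $\D_1$. Then move these two bundles to the left end. Since $\CQ(-g)=\CQ^\vee$, we get
$$
\D^b(M)=\langle\CQ^\vee(-h),\CO(-h),\CO(-2g),\CO(-g),\CQ^\vee,\CO,\D_1\rangle.
$$

Step 2. By Lemma~\ref{van}, $\CO(-2g)$ is completely orthogonal to the first two bundles. So it can be put first and then moved to the right end, where it becomes $\CO(h-g)$. Mutating $\D_1$ through it we get
$$
\D^b(M)=\langle\CQ^\vee(-h),\CO(-h),\CO(-g),\CQ^\vee,\CO,\CO(h-g),\Psi(\D^b(\bS))\rangle.
$$

Step 3. By~\eqref{sk}, these six bundles generate the same subcategory as $\CO(-h)$, $\CO$ and the bundles $\CS_k(-g)=\CS_{k+2}\otimes\omega_M$ for $-1\le k\le2$. By Serre duality the left orthogonal to the latter four is~$\CC$. This gives the decomposition. The claim about perfect complexes holds for $i_*p^*$ and is preserved by the mutations.
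\end{proof}

\subsection{Half-fibers}

In this subsection $S$ and $W$ are as in Theorem~\ref{precise}$(ii)$. The singular points of $X$ correspond to the reducible quadrics $w=ll'$. The fiber of $M$ over such a point contains the two planes $\Sigma_l=\Gr(2,\Ker l)$ and $\Sigma_{l'}$. For smooth $\bS$ the next statement is in~\cite[Section~5.4]{IK}.

\begin{proposition}\label{fibers}
The singular points of $X$ correspond bijectively to the $r$ pencils in {\rm(d)}. The two planes over a singular point correspond to the two half-fibers of its pencil. If $\Sigma$ corresponds to~$F$, then
$$
\Psi(R\nu_*\CO_S(2H-F))\cong\CO_\Sigma(-1).
$$
\end{proposition}

\begin{proof}
Let $\Sigma=\Sigma_l$. Since $e=3g-h$, the scheme $\bar F=\Sigma\cap\bS$ is a plane cubic. It is the zero scheme of the section $l$ of $\bar\CV$, so $D_l\cdot H=3$. By Proposition~\ref{reye}$(i)$ and (d), $D_l=F+C_1+\dots+C_j$ for a half-fiber $F$ of one of the $r$ pencils. Since $D_{l'}\sim D_l+K_S$, the form $l'$ gives the other half-fiber of the same pencil.

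Conversely, let $F$ be such a half-fiber. We have $\chi(\CV(-F))=1$, and $h^2(\CV(-F))=0$ by stability. So some section $l$ vanishes on $F$, and it is unique up to a scalar. The divisor $D_l+K_S$ is effective. Hence the subsheaf $\CO(D_l+K_S)\subset\CV$ provided by $\theta$ has a nonzero section $l'$, and $ll'\in W$. This gives the bijections.

The sheaf $\nu_*\CO(-F)$ is reflexive because $F$ is nef. The ideal $I_{\bar F}\subset\CO_\bS$ is reflexive because $\bar F$ is a curve without embedded points. They agree on the smooth locus, so they are equal. Both $I_{\bar F}$ and $\CO_S(-F)$ have $\chi=1$, so $R\nu_*\CO(-F)=I_{\bar F}$.

The sheaf $\CO_\Sigma(-1)$ lies in $\CC$ and is left orthogonal to $\CO(-h)$ and $\CO$, because $\CO_\Sigma(-1)$ and $\CO_\Sigma(-2)$ are acyclic. So it equals $\Psi(A)$ for some $A$. The functor $Rp_*i^!$ is left inverse to $i_*p^*$ and kills $\pi^*\D^b(\Gr)$. Using $h-g=2g-e$ we find
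\begin{align*}
A&\cong Rp_*i^!\,\LL_{\CO(h-g)}\CO_\Sigma(-1)=Rp_*i^!\Cone\big(\CO(2g-e)\to\CO_\Sigma(2g-e)\big)\\
&\cong\Cone\big(\CO_\bS(2g)\to\CO_{\bar F}(2g)\big)[-1]=I_{\bar F}(2g).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{precise}}

Choose a complete sheaf $G$ on $X$ with summand $G_0$. Put $\D=\D^b(X,\Lambda)$ and $\CP=\Perf(X,\Lambda)$. By Propositions~\ref{tilt} and~\ref{mut},
$$
\D=\langle\CO(-h),\CO,\D^b(\bS)\rangle,\qquad\CP=\langle\CO(-h),\CO,\Perf(\bS)\rangle.
$$
In particular $\D/\CP=\D^b(\bS)/\Perf(\bS)$.

$(i)$ By Propositions~\ref{big} and~\ref{aus}$(ii)$ we have $\CT_X\cong\Aus(\D,\CP)$. A mutation identifies $\CA_{X'}$ with the left orthogonal to $\CO(-h)$ and $\CO$ in $\CT_X$. By Proposition~\ref{aus}$(i)$ this orthogonal is the preimage of $\D^b(\bS)\subset\D$. Therefore
$$
\CA_{X'}\cong\D^b(\bS)\times_{\D/\CP}(\D/\CP)^\flat=\Aus(\D^b(\bS),\Perf(\bS))\cong\D^b(S).
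$$
The last equivalence is Proposition~\ref{aus} for the summand $\CO_\bS$ of a complete sheaf on $\bS$, combined with Theorem~\ref{mckay}.

It remains to find the number $n$ of blowups. The threefold $X'$ is a divisor of class $4h-2\sum e_i$ in an iterated blowup of $\PP(1,1,1,1,2)$. So
$$
c(T_{X'})=\frac{(1+h)^4(1+2h)\prod_i(1+e_i)(1-e_i)^4}{1+4h-2\sum_ie_i}.
$$
On $X'$ we have $h^3=e_i^3=2$, and mixed products vanish. Hence $c_3(X')=-16+4n$. The top Chern number is the Euler characteristic of Hochschild homology, which is additive in semiorthogonal decompositions. Thus $-16+4n=12+(n+2)$, and $n=10$.

$(ii)$ By Lemmas~\ref{local} and~\ref{mcm}, $\gamma$ is reducible at each singular point $x\in X$. So $X$ has $2^r$ small resolutions. Let $\Sigma$ be a plane over $x$. By~\eqref{formulas},
$$
R\mu_*\CO_\Sigma(-1)=0,\qquad R\mu_*(\CE^\vee\otimes\CO_\Sigma(-1))=\kk.
$$
So the two planes give two non-isomorphic simple $\Lambda$-modules, which belong to nonfree indecomposable summands of $\mu_*\CE$ at $x$. As $\mu_*\CE$ has rank $3$, one of these summands has rank~$1$. By self-duality both $L^+$ and $L^-$ occur, and the remaining summand has rank $1$ too. Thus the nonfree indecomposable summands of $G_0$ at $x$ are exactly $L^\pm$, and the two sheaves $\CO_\Sigma(-1)$ are the modules $\sfs_{L^\pm}$. By Proposition~\ref{fibers}, a choice of $X^+$ now amounts to a choice of one half-fiber $F$ in each pencil, namely the one corresponding to $\sfs_{L^-}$.

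By Lemma~\ref{small} and Proposition~\ref{aus}$(i)$, $\D^b(X^+)$ is the left orthogonal in $\CP$ to the modules $\sfs_{L^-}$. After a mutation through $\CO(-h)$ and $\CO$, Proposition~\ref{fibers} gives
$$
\CA_{X^+}\cong\{A\in\Perf(\bS)\mid\Ext^\bullet(\nu^*A,\CO_S(2H-F))=0\text{ for all chosen }F\}.
$$
Twist by $-2H$ and apply Theorem~\ref{mckay}. This identifies $\CA_{X^+}$ with the left orthogonal in $\D^b(S)$ to all the $\CO_S(-F)$ and $\CO_{C_j}(-1)$. For consecutive members $E$ and $E+C_j$ of a chain there is an exact sequence
$$
0\to\CO_S(-E-C_j)\to\CO_S(-E)\to\CO_{C_j}(-1)\to0.
$$
So this orthogonal is $\CA_S$. \qed

\section{Two converse statements}\label{s-conv}

\subsection{Proof of Theorem~\ref{converse}}

Let $\tau$ be the covering involution of $X$, and put $\CA_X=\langle\CO(-h),\CO\rangle^\perp\subset\D^b(X)$. The proof of~\cite[Proposition~3.2]{IK} gives a bifunctorial isomorphism
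\begin{equation}\label{serre}
\Hom(A,B)^\vee\cong\Hom(B,\tau A[2])
\end{equation}
for $A,B\in\CA_X$ with $A$ perfect. By Proposition~\ref{aus}$(i)$ with $G_0=\CO_X$, it also holds for the pullback of such an $A$ and any $B$ in $\CA_{X'}$ or $\CA_{X^+}$.

Let $x$ be a smooth point of $X$ on the ramification divisor. Put $T=T_xX$, $J=H^0(I_x(h))$, and
$$
A=\Cone(J\otimes\CO(-h)\to I_x)\in\CA_X.
$$
This object is perfect and $\tau$-equivariant. We have $\Ext^\bullet(A,A)=\Ext^\bullet(I_x,A)$ and $\Ext^\bullet(I_x,\CO(-h))=\Lambda^3T[-2]$. Also $\Ext^k(I_x,I_x)$ is $\Lambda^kT$ for $0\le k\le2$ and zero otherwise. So $\Hom(A,A)=\kk$, and there is an equivariant exact sequence
$$
0\to T\to\Ext^1(A,A)\to J\otimes\Lambda^3T\to\Lambda^2T\to\Ext^2(A,A)\to0.
$$
The other $\Ext$ groups vanish, and $\Ext^2(A,A)=\kk$ by~\eqref{serre}. The eigenvalues of $\tau$ are $(1,1,-1)$ on $T$ and $(-1,-1,-1)$ on $J\otimes\Lambda^3T$. Hence both eigenspaces of $\tau$ on $\Ext^1(A,A)$ have dimension~$2$.

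Suppose that $S$ is not nodal, and view $A$ as an object of $\D^b(S)$. In case $(ii)$ we first check that $A\otimes\omega_S\in\CA_S$. The bundles $L_i=\CO_S(-E_i)$ are mutually orthogonal. Consider the $3$-spherical objects $B_i=\Cone(L_i\otimes\omega_S[-2]\to L_i)\in\CA_S$ of~\cite{LNSZ}. The Serre functor of $\CA_S$ shifts $B_i$ by $3$ and $A$ by $2$. So $\Ext^\bullet(L_i,A)=\Ext^\bullet(B_i,A)=0$, as required.

In both cases~\eqref{serre} now identifies $\tau$ with $-\otimes\omega_S$ on the shifts of $A$. In particular $A\cong A\otimes\omega_S$. Let $\varpi\colon\tilde S\to S$ be the K3 cover, with involution $\iota$. As $A$ is simple, $A\cong\varpi_*\tilde A$ for some $\tilde A\in\D^b(\tilde S)$, see~\cite{El}. The decomposition
$$
\Ext^\bullet(A,A)=\Ext^\bullet(\tilde A,\tilde A)\oplus\Ext^\bullet(\iota^*\tilde A,\tilde A)
$$
is the eigenspace decomposition for $-\otimes\omega_S$. On $\Ext^1$ this action agrees with that of $\tau$ up to a scalar. The first summand contains $\Hom$ and, by Serre duality, $\Ext^2$. So $\chi(\tilde A,\tilde A)=0$ and $\chi(\iota^*\tilde A,\tilde A)=-2$. By Riemann--Roch, $c=c_1(\tilde A)$ satisfies $(c-\iota^*c)^2=-4$.

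The rest is a standard lattice argument, compare~\cite{Na}. The class $a=\varpi_*c$ has $a^2=2c^2+2\equiv2\pmod4$. Every such vector is congruent modulo $2\Num(S)$ to a vector of square $-2$. To see this, write $\Num(S)$ as the sum of a hyperbolic plane and the root lattice of rank $8$. If one hyperbolic coordinate is odd, make it $1$ and adjust the other. If both are even, use the same property of the root lattice.

Subtracting a pullback from $c$ does not change $c-\iota^*c$, so we may assume that $a^2=-2$. Then $c^2=-2$, so $c$ or $-c$ is effective. Its image on $S$ is an effective divisor of negative square, and it contains a smooth rational curve. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{insep}}

Take $\alpha=0$, and let $q_1,\dots,q_4$ be the coordinates on $\PP^3$. Modulo squares, every quartic has the form~\eqref{f4} for some $\beta\in\kk$ and some linear forms $b_{kl}$. So $X$ is the double solid of a web $W$ without base points. By Theorem~\ref{precise} it suffices to show that $W$ is good and that $Z_W$ has trivial canonical class.

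If some $w$ had corank $3$, then in an adapted basis $q_1,q_2,q_3$ and all the $b_{kl}$ would vanish at $w$. By~\eqref{f4} the tangent cone would be $y^2=0$, which is excluded. So Lemma~\ref{local} applies, and only finitely many $w\in\PP(W)$ have corank $2$.

The map $W\otimes\CO\to\CU^{\vee(1)}$ is surjective. Hence $\tilde Z_W\cong Z_W$, and at each point $\psi$ is nonzero on $\CO(g)\subset\CF$, that is, nondegenerate. By Lemma~\ref{transv}, $Z_W$ is a smooth surface away from the radicals of the forms of corank $2$. Each such radical belongs to only one point of $\PP(W)$, since otherwise it would belong to a pencil. By the same lemma, near it $Z_W$ is a divisor in a smooth threefold, and its projectivized tangent cone is a plane section of a smooth quadric surface. This is a reduced conic, so the singularity is a rational double point of type $A$.

As in Proposition~\ref{web}, $Z_W$ is the zero scheme of a section of $\CQ^{(1)}(g)$. This bundle has determinant $\CO(4g)$, so the canonical class of $Z_W$ is trivial. By~\eqref{fseq} and Lemma~\ref{bott} we have $H^\bullet(\CF(-g))=\kk\oplus\kk[-1]$. Serre duality and the resolution
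$$
0\to\CF^\vee(-3g)\to W^\vee\otimes\CO(-3g)\to\CO\to\CO_{Z_W}\to0
$$
give $h^0(\CO_{Z_W})=h^1(\CO_{Z_W})=h^2(\CO_{Z_W})=1$. So the minimal resolution of $Z_W$ is a non-classical Enriques surface.

Finally, having only singularities of type $A$ is an open condition on $f_4$. It is nonempty by Proposition~\ref{web} and Lemma~\ref{stein}, because nodal non-classical Enriques surfaces exist~\cite{CDL}. \qed

\end{document}
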